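\documentclass[fleqn,usenatbib]{mnras}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\rd}{r_\mathrm{d}}
\newcommand{\Pl}{\mathrm{P}}

\title[Structure growth for any horizon entropy]{Sharp observational constraints on structure growth for arbitrary horizon entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pubyear{2026}

\begin{document}
\maketitle

\begin{abstract}
In the thermodynamic approach to gravity, each choice of horizon entropy $S(A)$ defines its own cosmology. Studies of the Tsallis entropy $S\propto A^{\beta}$ have suggested that this freedom can lower $\sigma_8$, and perhaps raise $H_0$ as well. We determine how far this can go for all increasing entropies at once, assuming that the Friedmann equation given by the first law also holds locally in the matter frame. At fixed smoothing radius and early amplitude, the ratio of the clustering amplitude to $H_0$ is bounded below by an explicit sum of cubes of comoving distance intervals. The bound is non-perturbative, and we construct entropies that approach it arbitrarily closely. We evaluate it with DESI DR2 distances, the Planck amplitude and sound horizon, and a mild condition on the expansion at $z>2.33$. We find $\sigma_8\geq0.780\pm0.016$ at $H_0=67.36$ and $\sigma_8\geq0.888\pm0.018$ at $H_0=73.04\,\mathrm{km\,s^{-1}\,Mpc^{-1}}$. Keeping $\sigma_8$ at or below its Planck value requires $H_0<70.5$ (95 per cent). Entropies that act only at $z<2.33$ cannot raise the present peak height of collapsing haloes by more than $0.7\pm0.1$ per cent, whatever $\sigma_8$ they predict.
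\end{abstract}

\section{Introduction}
Black holes have an entropy and a temperature \citep{bek,haw}, and \citet{jac} showed that the Einstein equations follow when the Clausius relation $\delta Q=T\delta S$ is imposed on local horizons. On the apparent horizon of a Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe, the same relation gives the Friedmann equations \citep{ck}. The input in both cases is the area law
\begin{equation}
S=\frac{A}{4G}\;.
\end{equation}
Many alternatives have been proposed. Among them is the entropy of \citet{tc},
\begin{equation}\label{tsallis}
S=\gamma A^{\beta}\;,
\end{equation}
whose form is shared by the fractal entropy of \citet{bar}. Its Friedmann equations were obtained by \citet{she} and \citet{ls}.

One motivation for these models is the disagreement between the cosmic microwave background (CMB) and low-redshift determinations of $H_0$ and $\sigma_8$. \citet{as} built a modified gravity model on equation (\ref{tsallis}) and fitted it to CMB and large-scale structure data. They found $\beta=0.9997\pm0.0005$, with $\sigma_8$ lower than in $\Lambda$CDM by $1.1$ per cent and $H_0$ lower by $1.3$ per cent. \citet{bas} later reported that Tsallis cosmology can raise $H_0$ and suppress growth together. Top-hat growth and halo counts were studied by \citet{sf} and \citet{mc}, and fits to recent baryon acoustic oscillation (BAO) data were made by \citet{lps} and \citet{pgs}. Each of these works treats a parametric family, so none tells us whether another entropy would do better.

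Two lines of work outside entropic cosmology are closest to ours. \citet{lue} found the linear growing mode for any modified Friedmann equation that respects Birkhoff's law, extending the quadrature of \citet{hea}. Spherical collapse in such models was treated by \citet{mul} and \citet{sk}. Separately, \citet{ap} showed for parametrized late deformations of $H(z)$ that raising $H_0$ worsens the growth tension, and \citet{hei} derived general conditions for relieving both tensions, to first order about $\Lambda$CDM.

Here we minimize the growth of structure over the whole space of entropy functions, subject to measured distances. The growing mode that we use is that of \citet{lue}. The new results are the exact solution of the minimization problem, the resulting constraint in the $H_0$--$\sigma_8$ plane, and a related bound on halo formation.

The central variable is the radius of the apparent horizon,
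\begin{equation}
r=\Big(H^2+\frac{K}{a^2}\Big)^{-1/2}\;,\qquad A=4\pi r^2\;,
\end{equation}
where $K$ is the spatial curvature. Our units have $k_\mathrm{B}=c=\hbar=1$, and $a=1$ today.

Section \ref{sec2} sets up the background and perturbation equations. The bounds are proved in section \ref{sec3} and evaluated in section \ref{sec4}. Section \ref{sec5} gives our conclusions and their limits.

\section{Modified gravitational field equations from a general horizon entropy}\label{sec2}
Let $S(A)$ be any smooth function with $S'>0$, and define $s=4GS'(A)$. The heat that crosses the apparent horizon in a time $\dd t$ is $\delta Q=A(\rho+p)Hr\,\dd t$, and the temperature is $1/(2\pi r)$ \citep{ck}. The Clausius relation becomes
\begin{equation}
s\,\dot r=4\pi G\,r^3H(\rho+p)\;,
\end{equation}
where a dot is a derivative with respect to cosmic time. With $\dot\rho=-3H(\rho+p)$ this integrates to
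\begin{equation}\label{fried}
\mathcal{F}\Big(H^2+\frac{K}{a^2}\Big)=\frac{8\pi G}{3}\rho\;,\qquad
\mathcal{F}'(\psi)=s\big|_{A=4\pi/\psi}\;.
\end{equation}
For the entropy (\ref{tsallis}) with $\beta<2$, we have $\mathcal{F}\propto\psi^{2-\beta}$.

We consider the era in which $\rho$ consists of dust, $\rho_\mathrm{M}=\rho_{\mathrm{M},0}\,a^{-3}$, and a constant $\rho_\Lambda$. The background is flat, so that $r=1/H$ and
\begin{equation}\label{hdot}
s\,\dot H=-4\pi G\rho_\mathrm{M}\;.
\end{equation}
Thus $r$ is a strictly decreasing function of $x=1+z$. Conversely, take any smooth positive $r(x)$ with $\dd r/\dd x<0$. Equation (\ref{hdot}) then defines a positive function $s(A)$, and hence an increasing entropy that produces this history. Varying the entropy is therefore the same as varying a decreasing function $r(x)$.

The background does not determine the perturbations, so a further assumption is needed. \citet{as} used the tensor
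\begin{equation}
FG_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F\;,\qquad F=A^{\beta-1}\;,
\end{equation}
on the left of their field equations. Its divergence is $-\frac12R^{\mu}{}_{\mu}\nabla_\nu F$. Energy conservation then forces the Ricci scalar to vanish wherever $F$ varies, which rules out a dust era. We keep the Friedmann equation, which has the same form $H^{4-2\beta}\propto\rho$ as theirs, and assume instead that it holds locally. If $u^\mu$ is the four-velocity of the dust, our assumption is
\begin{equation}\label{local}
\mathcal{F}\big(\tfrac13G_{\mu\nu}u^\mu u^\nu\big)=\frac{8\pi G}{3}\rho\;,\qquad G_{\mu\nu}u^\nu\propto u_\mu\;,
\end{equation}
together with $\nabla^\mu T_{\mu\nu}=0$. In any FLRW region this is equation (\ref{fried}). It is thus a covariant form of the top-hat hypothesis, according to which a uniform overdensity evolves as a piece of a closed universe.

We linearize in the synchronous gauge comoving with the dust, using the metric variables $h$ and $\eta$ of \citet{mb}. In this gauge $\delta(G_{\mu\nu}u^\mu u^\nu)=H\dot h-2k^2\eta/a^2$, and the mixed components of $G_{\mu\nu}$ are proportional to $\dot\eta$. With $\delta=\delta\rho_\mathrm{M}/\rho_\mathrm{M}$, we obtain
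\begin{align}
&s\Big(H\dot h-\frac{2k^2\eta}{a^2}\Big)=8\pi G\rho_\mathrm{M}\delta\;,\label{con}\\
&\dot\eta=0\;,\qquad \dot\delta=-\tfrac12\dot h\;.
\end{align}
Substituting equation (\ref{hdot}) removes both $s$ and $G$, and leaves
\begin{equation}\label{first}
a^2\big(H\dot\delta-\dot H\delta\big)=Z\;,\qquad Z\equiv-k^2\eta=\mathrm{constant}\;.
\end{equation}
Equivalently, $\dd(\delta/H)/\dd t=Z/(aH)^2$. The homogeneous solution $\delta\propto H$ decays. Since $\dd t=-r\,\dd x/x$, the growing mode is
\begin{equation}\label{grow}
\delta=Z\,H\,I(x)\;,\qquad I(x)=\int_x^\infty y\,r(y)^3\,\dd y\;,
\end{equation}
in agreement with equation (4.9) of \citet{lue}. We consider histories for which the integral converges.

The potentials of the conformal Newtonian gauge follow from the gauge transformation,
\begin{equation}\label{pot}
k^2\Phi=a^2\dot H\delta\;,\qquad k^2\Psi=-a^2\Big(2\dot H+\frac{\ddot H}{H}\Big)\delta\;.
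\end{equation}
The assumption (\ref{local}) therefore fixes the whole linear scalar metric and does not overdetermine it.

Let $Z_R$ be the root-mean-square of $Z$ in comoving spheres of radius $R$. It is set before the dust era and is constant afterwards. The linear clustering amplitude is
\begin{equation}\label{sigma}
\sigma_R(z)=Z_R\,H(z)\,I(1+z)\;.
\end{equation}

\section{Analytical results}\label{sec3}
Suppose that comoving distances are known at points $1=x_0<x_1<\dots<x_n$,
\begin{equation}
D_i=\int_1^{x_i}r\,\dd x\;.
\end{equation}
We write $r_i=r(x_i)$, so that $r_0=1/H_0$, and define
\begin{equation}
\Delta_i=D_i-D_{i-1}\;,\qquad L_i=2\big(\sqrt{x_i}-\sqrt{x_{i-1}}\big)\;.
\end{equation}
The distances are linear in $r$, whereas $I$ is cubic. For any $c>0$, with $\hat r=c/\sqrt{x}$, expanding the last term verifies the identity
\begin{equation}\label{ident}
x r^3=3c^2r-\frac{2c^3}{\sqrt x}+x\,(r-\hat r)^2(r+2\hat r)\;.
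\end{equation}
The last term is non-negative. Integrating over the $i$th interval with $c=c_i$ and summing gives
\begin{equation}\label{lin}
I(1)\geq I(x_n)+\sum_{i=1}^n\big(3c_i^2\Delta_i-2c_i^3L_i\big)
\end{equation}
for every choice of positive $c_i$. The right side is largest at $c_i=\bar c_i\equiv\Delta_i/L_i$, where the $i$th term equals $\Delta_i^3/L_i^2$. This is H\"older's inequality on each interval.

To control $I(x_n)$, suppose that for $x\geq x_n$
\begin{equation}\label{slope}
\epsilon\equiv-\frac{\dot H}{H^2}=-\frac{\dd\ln r}{\dd\ln x}\leq\epsilon_*\;,
\end{equation}
where $\epsilon_*>2/3$. For Tsallis entropy with $\rho_\Lambda\geq0$,
\begin{equation}\label{epsT}
\epsilon=\frac{3}{4-2\beta}\,\frac{\rho_\mathrm{M}}{\rho_\mathrm{M}+\rho_\Lambda}\leq\frac{3}{4-2\beta}\;,
\end{equation}
so the condition holds with $\epsilon_*=3/(4-2\beta)$. Integrating equation (\ref{slope}) gives $r\geq r_n(x_n/x)^{\epsilon_*}$, and hence
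\begin{equation}\label{tail}
I(x_n)\geq\frac{x_n^2r_n^3}{3\epsilon_*-2}\;.
\end{equation}
Combining equations (\ref{sigma}), (\ref{lin}) and (\ref{tail}), we arrive at our main result. \emph{For every horizon entropy whose expansion history obeys equation (\ref{slope}),}
\begin{equation}\label{main}
\frac{\sigma_R(0)}{H_0}\geq Z_R\Bigg[\frac{x_n^2r_n^3}{3\epsilon_*-2}+\sum_{i=1}^n\frac{\Delta_i^3}{L_i^2}\Bigg]\;.
\end{equation}
No closeness to the area law has been assumed. Without the condition (\ref{slope}), the bound holds with its first term omitted. If $I(x_n)$ is known, it replaces that term. The same proof bounds $\sigma_R/H$ at any node $x_j$, with the sum restricted to $i>j$.

We now show that the bound cannot be improved. Assume that the data satisfy
\begin{equation}\label{order}
\bar c_1>\bar c_2>\dots>\bar c_n>r_n\sqrt{x_n}\;,
\end{equation}
as the measured values do, and consider first $r_0>\bar c_1$. Define
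\begin{equation}\label{ext}
r_*(x)=\begin{cases}\bar c_i/\sqrt x\;, & x_{i-1}<x<x_i\;,\\ r_n(x_n/x)^{\epsilon_*}\;, & x\geq x_n\;,\end{cases}
\end{equation}
with $r_*(1)=r_0$. This function has the prescribed distances and gives equality in equation (\ref{main}). It is decreasing, because all its jumps are downward.

Replace each jump by a smooth transition of negative slope and width $w$, lying inside $[1,x_n]$ and keeping the values $r_0$ and $r_n$. This changes $I(1)$ and each $\Delta_i$ by $O(w)$. Restore each $\Delta_i$ by adding an $O(w)$ multiple of a fixed smooth bump supported in the interior of its interval. The slope of $r_*$ is bounded away from zero there, so the result still has negative slope when $w$ is small. By equation (\ref{hdot}), it is the history of a smooth increasing entropy. It has exactly the prescribed $H_0$, $r_n$ and $D_i$, and its $I(1)$ exceeds that of $r_*$ by $O(w)$. Hence equation (\ref{main}) is the infimum.

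It remains to treat larger $H_0$, for which $r_0\leq\bar c_1$. Since $r$ decreases, every admissible history has $r\leq r_0$ and $\Delta_1<r_0(x_1-1)$. As a function of $r>0$, the quantity $xr^3-3c^2r$ decreases up to $\hat r$ and increases afterwards. Its minimum over $r\leq r_0$ is therefore at $\min(r_0,c/\sqrt x)$. This profile has integral $\Delta_1$ over the first interval when $c=r_0\sqrt\xi$, where
\begin{equation}
\sqrt\xi=\sqrt{x_1}-\sqrt{x_1-1-\Delta_1/r_0}\;,\qquad 1\leq\xi<x_1\;.
\end{equation}
It thus minimizes $\int xr^3\dd x$ on that interval, and the term $\Delta_1^3/L_1^2$ in equation (\ref{main}) can be raised to
\begin{equation}\label{cap}
r_0^3\Big[\tfrac12(\xi^2-1)+2\xi^{3/2}\big(\sqrt{x_1}-\sqrt\xi\big)\Big]\;.
\end{equation}
Capping the profile lowers its integral, so $c\geq\bar c_1>\bar c_2$ and the full history is again decreasing. The previous smoothing applies after the flat part is given a slope of order $-w$. The infimum is therefore known exactly for every admissible $H_0$.

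The bound also holds for a second growth law, provided the entropy is concave. Local Clausius arguments suggest an effective coupling $G/s$ \citep{as,lu}. If this coupling is used on subhorizon scales with the background (\ref{hdot}), the growth equation is $\ddot\delta+2H\dot\delta=-\dot H\delta$. The left side of equation (\ref{first}) is then a function $Z(t)$, which obeys
\begin{equation}
\dot Z=-a^2\big(\ddot H+3H\dot H\big)\delta=4\pi G\rho_{\mathrm{M},0}\,\frac{\delta}{a}\,\frac{\dd}{\dd t}\Big(\frac1s\Big)\;.
\end{equation}
If $S''\leq0$, then $s$ falls as the horizon grows, and $\dot Z\geq0$ while $\delta>0$. Start from the initial data of the mode (\ref{grow}) with $Z>0$. Because $\dd(\delta/H)/\dd t=Z(t)/(aH)^2$, the ratio $\delta/H$ stays positive and never falls below that of the mode (\ref{grow}). So equation (\ref{main}) still holds. This covers Tsallis entropy with $\beta\leq1$, the range in which \citet{as} found suppressed growth.

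Equation (\ref{main}) permits a low $\sigma_R$ when $H_0$ is low, and we should ask whether this would mean fewer haloes. We return to the assumption (\ref{local}) and consider a uniform patch of curvature $K>0$. Normalize its scale factor $a_K$ so that its dust density is $\rho_{\mathrm{M},0}\,a_K^{-3}$. Equation (\ref{fried}) gives
\begin{equation}\label{patch}
\frac{\dot a_K^2+K}{a_K^2}=H^2\big|_{x=1/a_K}\;,
\end{equation}
where the right side is the flat background rate at the same density. Linearizing with $a_K=a(1-\delta/3)$ reproduces equation (\ref{first}) with $Z=3K/2$.

Let $K_\mathrm{c}(t)$ be the least curvature above which every patch has collapsed by the time $t$. The linearly extrapolated threshold is $\delta_\mathrm{c}=\frac32K_\mathrm{c}HI$. The peak height, which controls the abundance of haloes in the spherical model, is then
\begin{equation}\label{nu}
\nu=\frac{\delta_\mathrm{c}}{\sigma_R}=\frac{3K_\mathrm{c}(t)}{2Z_R}\;.
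\end{equation}
The factor $HI$ has cancelled.

Now suppose that the entropy acts only at late times. By this we mean that the model coincides, for $x\geq x_n$, with a reference $\Lambda$CDM model having $H^2=mx^3+\lambda$ and $\lambda>0$. A patch that turns around at $a_K=1/x_K$ with $x_K\geq x_n$ samples only this range. Put $\kappa=\lambda/(mx_K^3)$, and assume that $\kappa<1/2$ at $x_K=x_n$. Equation (\ref{patch}) gives the curvature and the collapse time as
\begin{align}
&K=mx_K(1+\kappa)\;,\qquad t_\mathrm{c}=\frac{2J(\kappa)}{\sqrt{mx_K^3}}\;,\label{tc}\\
&J(\kappa)=\int_0^1\frac{\dd y}{\sqrt{1/y-1-\kappa(1-y^2)}}\geq\frac\pi2\Big(1+\frac{11\kappa}{16}\Big)\;.\label{J}
\end{align}
The inequality uses $(1-v)^{-1/2}\geq1+v/2$ with $v=\kappa y(1+y)$. The function $J$ is increasing. As $x_K$ increases, $K$ therefore increases, while $t_\mathrm{c}$ and
\begin{equation}\label{mono}
K^{3/2}t_\mathrm{c}=2m(1+\kappa)^{3/2}J(\kappa)
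\end{equation}
both decrease.

For these patches the entropy matters only through the cosmic time available for collapse. Both $r$ and $1/x$ decrease, so Chebyshev's integral inequality applied to $t=\int r\,\dd x/x$ gives
\begin{equation}\label{age}
t(x_j)\geq t_-\equiv t(x_n)+\sum_{i>j}\Delta_i\,\frac{\ln(x_i/x_{i-1})}{x_i-x_{i-1}}\;.
\end{equation}
Let $t_\mathrm{ref}$ be the age of the reference model at $x_j$, and suppose that $t_-\leq t_\mathrm{ref}\leq t_\mathrm{c}|_{x_K=x_n}$. Let $K_-$ and $K_\mathrm{ref}$ be the curvatures that collapse at $t_-$ and $t_\mathrm{ref}$ according to equation (\ref{tc}). Every patch with $K\geq K_-$ has collapsed by $t(x_j)$, so $K_\mathrm{c}\leq K_-$. Also $K_-\geq K_\mathrm{ref}$, so the monotonicity of the quantity (\ref{mono}) gives $K_-^{3/2}t_-\leq K_\mathrm{ref}^{3/2}t_\mathrm{ref}$. We conclude that, \emph{for every increasing entropy acting only at late times, the peak height at fixed mass obeys}
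\begin{equation}\label{halo}
\frac{\nu}{\nu_\mathrm{ref}}\leq\Big(\frac{t_\mathrm{ref}}{t_-}\Big)^{2/3}\;.
\end{equation}
This bound does not involve $H_0$.

\section{Observational constraints}\label{sec4}
We now measure all lengths and times in units of the sound horizon at the drag epoch, $\rd$. The reference model, labelled P, is the Planck 2018 $\Lambda$CDM fit including lensing \citep{pla}. It has $\Omega_{\mathrm{M},0}=0.3153$, $\sigma_8=0.8111$, $\rd=147.09$ Mpc and $H_0=67.36$. Values of $H_0$ are in $\mathrm{km\,s^{-1}\,Mpc^{-1}}$ throughout. We neglect radiation and neutrino masses in the dust era, for the reference and the modified models alike. Quadrature of equation (\ref{grow}) gives
\begin{equation}
r_0^\Pl=30.258\;,\quad I^\Pl(1)=0.9996\,(r_0^\Pl)^3=27690\;,
\end{equation}
of which $I^\Pl(3.33)=2975$ comes from $z>2.33$.

Table \ref{t1} lists four transverse distances from DESI DR2 \citep[table IV]{desi}. Their errors are treated as independent. We also use the radial measurement $r_4=8.632\pm0.101$, whose correlation coefficient with $D_4$ is $-0.431$.

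\begin{table}
\centering
\caption{Distances in units of $\rd$, and the coefficients used in equation (\ref{lin}). The $c_i$ are rounded values of $\Delta_i^\Pl/L_i$.}
\label{t1}
\begin{tabular}{ccccc}
\hline
$z_i$ & $D_i$ (DESI DR2) & $D_i^\Pl$ & $L_i$ & $c_i$\\
\hline
0.510 & $13.588\pm0.167$ & 13.50 & 0.45764 & 29.5\\
0.934 & $21.576\pm0.152$ & 22.00 & 0.32373 & 26.2\\
1.321 & $27.601\pm0.318$ & 28.08 & 0.26560 & 22.9\\
2.330 & $38.988\pm0.531$ & 39.19 & 0.60269 & 18.4\\
\hline
\end{tabular}
\end{table}

Inserting noisy data into the convex expression (\ref{main}) would bias the bound upward. We therefore use its linear form (\ref{lin}), with the $c_i$ fixed by the reference model:
\begin{align}\label{num}
I(1)-I(x_4)\geq{}&551.43D_1+486.09D_2+557.55D_3\nonumber\\
&+1015.68D_4-49030\;.
\end{align}
For the same reason we replace $r_4^3$ in equation (\ref{tail}) by its tangent at $r_4=8.62$, which lies below it. The bound is then a fixed linear function of the data. Its Gaussian error applies to all entropies simultaneously, and no prior on $S(A)$ is needed.

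Little is lost by this choice. The central data give $\bar c_i=29.69$, $24.68$, $22.68$, $18.89$ and $r_4\sqrt{x_4}=15.75$, so the ordering (\ref{order}) holds. The exact infimum of $I(1)-I(x_4)$ is $24008$ at the Planck $H_0$, and equation (\ref{cap}) raises it by less than $20$ at $H_0=73.04$. Equation (\ref{num}) gives $23940$. The difference is below $0.4$ per cent of $I^\Pl(1)$.

We distinguish three classes of entropy by their behaviour at $z>2.33$.
\begin{enumerate}
\item[A.] No condition is imposed, and we use only $I(x_4)\geq0$. This gives $I(1)\geq23940\pm580$.
\item[B.] Equation (\ref{slope}) holds with $\epsilon_*=1.55$. By equation (\ref{epsT}), this includes Tsallis entropy with $\beta\leq1.03$ and $\rho_\Lambda\geq0$, and so the whole prior range of $\beta$ used by \citet{as}. The range $x>300$, where radiation steepens $H$, contributes less than $10^{-5}$ of the term (\ref{tail}). We obtain $I(1)\geq26630\pm550$.
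\item[C.] The model coincides with the reference at $z\geq2.33$ and has the same distance to last scattering. Then $D_4=39.19$ and $I(x_4)=2975$ are fixed, and $I(1)\geq27120\pm210$.
\end{enumerate}

To convert these numbers to $\sigma_8$, let $R_\Pl$ be the radius $8\,h^{-1}$ Mpc of the reference model, in units of $\rd$. Define
\begin{equation}
\mathcal{N}=\frac{Z_{R_\Pl}}{Z_{R_\Pl}^\Pl}\;,\qquad b=\frac{H_0\rd}{(H_0\rd)^\Pl}\;.
\end{equation}
The factor $\mathcal{N}$ contains all the physics before the dust era, and it equals one in class C. The radius that defines $\sigma_8$ is $R_\Pl/b$, so equation (\ref{sigma}) gives
\begin{equation}\label{s8}
\sigma_8=0.8111\,\mathcal{N}\,b^{1+\alpha}\,\frac{I(1)}{I^\Pl(1)}\;.
\end{equation}
Here $\alpha$ is the mean of $-\dd\ln\sigma_R/\dd\ln R$ between the two radii. For the cold dark matter spectrum $\alpha\simeq0.7$ \citep{vl}. We use only $\alpha\geq0.6$, which is conservative for $b\geq1$.

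\begin{table}
\centering
\caption{Lower bounds for $\mathcal{N}=1$ and the Planck $\rd$, with 68 per cent errors from the distance data. The last row is the largest $H_0$ that allows $\sigma_8\leq0.8111$, at one-sided 95 per cent confidence.}
\label{t2}
\resizebox{\columnwidth}{!}{
\begin{tabular}{lccc}
\hline
 & class A & class B & class C\\
\hline
$I(1)/I^\Pl(1)$ & $0.865\pm0.021$ & $0.962\pm0.020$ & $0.979\pm0.008$\\
$\sigma_8$ at $H_0=67.36$ & $0.701\pm0.017$ & $0.780\pm0.016$ & $0.794\pm0.006$\\
$\sigma_8$ at $H_0=73.04$ & $0.798\pm0.019$ & $0.888\pm0.018$ & $0.904\pm0.007$\\
\hline
largest $H_0$ & $75.7$ & $70.5$ & $68.8$\\
\hline
\end{tabular}}
\end{table}

Table \ref{t2} shows the results. For class B they can be written as
\begin{equation}\label{final}
\sigma_8\geq(0.780\pm0.016)\,\mathcal{N}\,b^{1.6}\qquad(b\geq1)\;.
\end{equation}
At $H_0=73.04$, the central value of \citet{rie}, the smallest possible $\sigma_8$ exceeds the Planck value by about four times the distance error. The quoted errors exclude the uncertainty of the reference model, whose $\sigma_8$ is known to $0.7$ per cent. The much weaker result for class A shows that the condition at high redshift is needed.

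These bounds put the earlier findings in context. If the four distances were exactly those of the reference, equation (\ref{num}) would give $I(1)\geq0.994\,I^\Pl(1)$ in class C. At equal $H_0$, all the freedom in $S(A)$ could then lower $\sigma_8$ by at most $0.6$ per cent. A larger reduction must come with a lower $H_0$ or different distances.

At the value $H_0=68.62$ found by \citet{as}, equation (\ref{final}) with $\mathcal{N}=1$ and the Planck $\rd$ gives $\sigma_8\geq0.804\pm0.017$. Their $\sigma_8=0.796$ is already at this floor within the errors. Under our growth law, a model with $H_0\simeq74$ and suppressed growth, as proposed by \citet{bas}, conflicts with the BAO distances unless it also reduces $\rd$ or $\mathcal{N}$.

Finally, we apply equation (\ref{halo}) to class C. The reference has $t(x_4)=5.855$, and $\kappa=0.0588$ at $x_K=x_4$. Equations (\ref{tc}) and (\ref{J}) give $t_\mathrm{c}\geq28.98$ for that patch. At $z=0$ we have $t_\mathrm{ref}=28.77$ and $t_-=28.48\pm0.05$. At $z=0.51$ we have $t_\mathrm{ref}=17.75$ and $t_-=17.50\pm0.11$. The hypotheses of equation (\ref{halo}) hold in both cases, and
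\begin{equation}
\frac{\nu}{\nu^\Pl}\leq\begin{cases}1.007\pm0.001\;, & z=0\;,\\ 1.009\pm0.004\;, & z=0.51\;.\end{cases}
\end{equation}
In the spherical model, a late-acting entropy can thus imitate a reduction of the fluctuation amplitude by about one per cent at most. Lowering $\sigma_8$ further through $H_0$ lowers $\delta_\mathrm{c}$ with it. A cluster likelihood written in terms of $\sigma_8$, with the standard threshold, would then overstate the relief of the tension.

\section{Conclusions}\label{sec5}
We have found the least linear growth that any increasing horizon entropy can produce for given distances and Hubble constant. It is given by equation (\ref{main}), with the replacement (\ref{cap}) when $H_0$ is large, and smooth entropies approach it arbitrarily closely. The correlation between $\sigma_8$ and $H_0$ seen in the Tsallis fit is thereby extended to an inequality for all entropy functions. With DESI DR2 distances and the Planck early universe, no entropy in class B or C reaches the locally measured $H_0$ without raising $\sigma_8$ well above its Planck value. For late-acting entropies, the peak height of haloes cannot increase by more than about one per cent.

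These conclusions have three limits. First, they rest on the local Friedmann equation (\ref{local}), or, for the linear bound with concave entropies, on the coupling $G/s$. Theories that realize the same background with smooth dark energy, such as the cuscuton \citep{afs}, have a different growth law. We have not imposed local tests of gravity, which can only shrink the set of entropies and so leave the bounds valid.

Second, $\rd$ and $\mathcal{N}$ are inputs. An entropy that changes the radiation era, as the pure Tsallis form does when $\beta\neq1$, changes them too, and they must then be computed separately and inserted in equation (\ref{final}). For this reason we give no new limit on $\beta$ itself.

Third, the bounds concern the matter density. Weak lensing and redshift-space distortions depend on derivatives of $H$, as equations (\ref{first}) and (\ref{pot}) show, and we have not bounded them. Within this framework, an entropy meant to ease both tensions must either act before $z=2.33$ or change those observables without lowering the clustering of matter.

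\section*{Data availability}
All measurements used here are published in the cited papers. The numerical values follow from the displayed formulae by substitution and one-dimensional quadrature.

\end{document}
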